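\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sym}{\mathrm{Sym}}
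\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\can}{\mathrm{can}}

\title{Semi-positivity from a single Frobenius pull-back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Brunebarbe's semi-positivity theorem for filtered regular meromorphic Higgs bundles, with arbitrary real weights and an arbitrary Higgs field. The proof uses neither harmonic metrics nor Higgs--de Rham flows, and it requires only semistability.
\end{abstract}

\maketitle

\section{Statement of the main results}

Let $X$ be a smooth projective complex variety, $\cL$ an ample line bundle and $D=\bigcup_{i\in I}D_i$ a simple normal crossing divisor on $X$. A filtered regular meromorphic Higgs bundle on $(X,D)$ is a locally abelian parabolic bundle $\underline{\cE}=(\cE^{\alpha})_{\alpha\in\bR^I}$ with a Higgs field $\theta$ that sends each $\cE^\alpha$ into $\cE^\alpha\otimes\Omega^1_X(\log D)$. We keep the conventions of \cite{Bru17}, which are summarized in section~\ref{review}. In particular $\cE^\diamond$ stands for $\cE^{(0,\dots,0)}$.

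\medskip

Our aim is to prove the following statement. For polystable Higgs bundles it is the main theorem of Brunebarbe's paper, together with its refinement on the base locus \cite[Theorems 1.1 and 6.1]{Bru17}.

\begin{theorem}\label{main}
Suppose that $(\underline{\cE},\theta)$ is $\mu_\cL$-semistable and that its first two parabolic Chern classes are zero. Let $\cA\subset\cE^\diamond$ be a coherent subsheaf with $\theta(\cA)=0$. Then the dual $\cA^\star$ is weakly positive. More precisely, it is weakly positive at each point of $X\setminus D$ near which $\cA$ is a direct summand of $\cE^\diamond$.
\end{theorem}

When all the weights are zero, the same argument applies at the points of $D$, and we recover \cite[Theorem 1.2]{Bru17}:

\begin{theorem}\label{nef}
Suppose in addition that the parabolic structure is trivial and that $\cA$ is everywhere locally a direct summand of $\cE^\diamond$. Then $\cA^\star$ is nef.
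\end{theorem}

Both results follow from a property of one sheaf that does not depend on $\cA$, namely the cokernel of the transpose of $\theta$:
\[
\cQ:=\mathrm{coker}\big((\cE^\diamond)^\star\otimes T_X(-\log D)\longrightarrow(\cE^\diamond)^\star\big).
\]

\begin{theorem}\label{cokernel}
Let $(\underline{\cE},\theta)$ be as in Theorem~\ref{main}. There is an integer $m>0$ such that, for every large prime $p$ and every $q$ large enough in terms of $p$, the sheaf $\Sym^{pq}\cQ\otimes\cL^{mq}$ is generated by its global sections over $X\setminus D$. If the parabolic structure is trivial, it is generated by them over all of $X$.
\end{theorem}

The idea is that, modulo $p$, the Frobenius pull-back of $\cQ$ (modified along $D$ according to the weights) is a quotient of a sheaf that stays in a bounded family \emph{as $p$ varies}. A fixed twist therefore makes it globally generated, and openness of ampleness carries this information back to $\bC$.

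\begin{rems}
\begin{enumerate}
\item The proof in \cite{Bru17} is the only one we know of in the generality of Theorem~\ref{main}. It combines Mochizuki's existence theorem for tame pluriharmonic metrics \cite{Moc06,Moc09}, Simpson's norm estimates \cite{Sim90} and the P\u{a}un--Takayama criterion \cite{PT18}. We use none of these, and no result of \cite{Bru17}. Our one substantial input is Langer's boundedness theorem for coherent sheaves \cite{Lan04}, which involves no Higgs field and no parabolic structure.

\item Related semi-positivity results were deduced from vanishing theorems by Arapura \cite{Ara16} and Arapura--Hao--Li \cite{AHL18}. For Higgs bundles of geometric origin see also \cite{Bru22}. Theorem~\ref{nef} in the semistable case is due to Langer \cite{Lan22}, who proves the stronger fact that semistability survives restriction to any curve. His proof is algebraic. It goes through Higgs--de Rham flows, Bogomolov's inequality and restriction theorems for Higgs sheaves, a local freeness theorem and nearby cycles. Those steps are not needed here, because we pull back by Frobenius only once and allow our auxiliary sheaves to be singular.

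\item Several ingredients are borrowed. The pairing of the inverse Cartier transform of Ogus--Vologodsky \cite{OV07} with boundedness comes from \cite{LSZ19,Lan15}, and we use the elementary form of this transform given by Lan--Sheng--Zuo \cite{LSZ15}. Global generation of one Frobenius pull-back after a twist independent of $p$ was studied by Sun \cite{Sun26}, who proves it for $R^if_*\omega_{X/Y}$ when $f$ is semistable and deduces nefness. Lemma~\ref{chain} is a short substitute for Simpson's filtration \cite{Sim10,Lan14,LSZ19} and uses his modification. The sheaves \eqref{N} resemble a sum of quotients by the Hodge filtration used by Fujino--Fujisawa \cite[\S5]{FF17}. What we have not seen elsewhere is the use of \eqref{N} to make an arbitrary Higgs field nilpotent while keeping the original bundle as a summand, and the treatment of real weights by the rounding of section~\ref{rounding}.
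\end{enumerate}
\end{rems}

\section{A review of parabolic bundles, boundedness and weak positivity}\label{review}

Write $n=\dim X$, $\Omega=\Omega^1_X(\log D)$, $\cT=\Omega^\star$, and let $r\geq1$ be the rank of $\cE^\diamond$. Replacing $\cL$ by a power, we assume that $\cL$ is very ample and that $\cT\otimes\cL$ and the $\cL(D_i)$ are globally generated. Degrees and slopes are taken with respect to $H=c_1(\cL)$. When $n=1$, all terms containing $H^{n-2}$ are read as zero.

\subsection{Parabolic bundles}
Let $z_i$ be a local equation of $D_i$. Since $\underline{\cE}$ is locally abelian, $\cE^\diamond$ has Zariski-locally an \emph{adapted frame}: a basis $e_1,\dots,e_r$ with weights $a_{ji}\in[0,1)$ such that
\[
\cE^\alpha=\bigoplus_j\cO_X\cdot\prod_i z_i^{\lceil\alpha_i-a_{ji}\rceil}e_j .
\]
If $e'_l=\sum_j u_{jl}e_j$ is a second adapted frame, with weights $a'_{li}$, then
\begin{equation}\label{divisible}
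z_i\text{ divides }u_{jl}\quad\text{whenever}\quad a_{ji}<a'_{li}.
\end{equation}
The matrix of $\theta$ in an adapted frame has the same property, with $a'_{li}=a_{li}$.

The frames define on each $\cE^\diamond|_{D_i}$ a flag of subbundles, whose steps are labelled by the distinct weights along $D_i$. Let $a$ be the vector that lists these weights for all $i$. Keeping the flags and replacing $a$ by a nearby vector $b$ with entries in $[0,1)$ gives another parabolic bundle with the same adapted frames.

Let $G$ be a subspace of the generic fibre of $\cE^\diamond$ and set $\cG=\cE^\diamond\cap G$. Its parabolic degree is
\[
\deg_a G=\deg\cG+\sum_i w_i^a(G)\deg D_i,
\]
where $w_i^a(G)$ is the sum, with multiplicities, of the weights induced on the fibre of $\cG$ at the generic point of $D_i$. As the first parabolic Chern class is zero, semistability means that
\begin{equation}\label{ss}
\deg_a G\leq0\quad\text{for every $\theta$-invariant }G.
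\end{equation}
This holds in particular in the polystable case.

\subsection{Extracting roots of the boundary}\label{roots}
Suppose that the entries of $b$ lie in $\frac1p\bZ$. Let $g:Y\to X$ be a flat morphism, with effective Cartier divisors $D_i'=\{y_i=0\}$ such that $g^*D_i=pD'_i$. Define a vector bundle $g^\sharp\cE\supset g^*\cE^\diamond$ locally by
\begin{equation}\label{sharp}
g^\sharp\cE=\bigoplus_j\cO_Y\cdot\prod_i y_i^{-pb_{ji}}\,g^*e_j .
\end{equation}
In these bases a matrix entry $u_{jl}$ becomes $g^*u_{jl}\cdot\prod_i y_i^{p(b_{ji}-b'_{li})}$. Each exponent exceeds $-p$, so this is regular by \eqref{divisible}. Hence \eqref{sharp} does not depend on the frame, and $g^*\theta$ maps $g^\sharp\cE$ into $g^\sharp\cE\otimes g^*\Omega$. Here and below $\theta$ is pulled back as a map of modules, without applying $dg$. The construction makes sense in any characteristic.

For any map of vector bundles $\phi:\cM\to\cM\otimes\cW$, we let $Q(\cM)$ be the cokernel of the transpose of $\phi$. This sheaf is contravariant in $(\cM,\phi)$, and its formation commutes with every pull-back. In particular $\cQ=Q(\cE^\diamond)$, and there is a map
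\begin{equation}\label{compare}
Q(g^\sharp\cE)\longrightarrow g^*\cQ .
\end{equation}
It is an isomorphism outside $g^{-1}(D)$, and everywhere if $b=0$.

\subsection{Parabolic Chern classes}
For $j=1,2$, let $\ch_j(b)\in\mathrm H^{2j}(X,\bR)$ be the $j$-th parabolic Chern character for the weights $b$, the flags being fixed. By Mochizuki's formulas \cite[\S3.1]{Moc06} it is a polynomial function of $b$. Our hypothesis is that $\ch_1(a)=0$ and $\ch_2(a)=0$.

For weights in $\frac1p\bZ$, Iyer and Simpson \cite[\S2]{IS08} define $\ch_j(b)$ as the Chern character of the corresponding vector bundle on the stack of $p$-th roots of the $D_i$. The two definitions agree \cite{Tah10}. The divisors $D_i'$ give a morphism from $Y$ to that stack, and $g^\sharp\cE$ is the pull-back of that bundle. Thus, over $\bC$,
\begin{equation}\label{chern}
\ch_j(g^\sharp\cE)=g^*\ch_j(b).
\end{equation}

\subsection{Bounded families}
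We need the following case of \cite[Theorem 4.4]{Lan04}.

\begin{theorem}[Langer]\label{langer}
Let $S$ be a scheme of finite type over $\bZ$, let $X_S\to S$ be smooth and projective with geometrically connected fibres of dimension $n$, and let $\cL$ be relatively very ample. Consider a set of reflexive sheaves $\cW$ of fixed rank on the geometric fibres. Assume that $\mu_{\max}(\cW)$ is bounded above, and that in the polynomial $\chi(\cW\otimes\cL^t)$ the coefficient of $t^{n-1}$ is bounded and the coefficient of $t^{n-2}$ is bounded below. Then this set is a bounded family. In particular there is an $m_0\geq0$ such that all the $\cW\otimes\cL^{m_0}$ are globally generated.
\end{theorem}

Let $K$ be the canonical class. By Riemann--Roch, the two conditions on $\chi$ hold if $c_1(\cW)H^{n-1}$ and $c_1(\cW)KH^{n-2}$ are bounded and $\ch_2(\cW)H^{n-2}$ is bounded below.

\subsection{Weakly positive sheaves}
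Write $\widehat{\Sym}{}^k$ for the double dual of $\Sym^k$. A torsion-free sheaf $\cW$ on $X$ is \emph{weakly positive at $x$} if, given an ample line bundle $\cH$ and an integer $\alpha>0$, global sections generate $\widehat{\Sym}{}^{\alpha\beta}\cW\otimes\cH^\beta$ at $x$ for some $\beta>0$. It is \emph{weakly positive} if this holds at all points of a dense Zariski open set. A vector bundle that is weakly positive at every point is nef.

\section{Higgs fields in positive characteristic}\label{charp}

In this section only, $(X,D)$ is a smooth projective variety with a simple normal crossing divisor over an algebraically closed field $k$ of characteristic $p>2r$. We assume that the pair lifts to $W_2(k)$, that $\cL$ is ample and that $\cT\otimes\cL$ is globally generated. Let $F$ be the absolute Frobenius.

Let $E$ be a $k(X)$-vector space of dimension $r$ with a Higgs field $\theta$. The space $F^*E$ carries the map $\Theta=F^*\theta$, and the connection $\nabla^\can$ that kills the vectors $F^*e$. Let $\cM$ be a vector bundle with generic fibre $F^*E$ such that
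\begin{equation}\label{lattice}
\Theta(\cM)\subset\cM\otimes F^*\Omega,\qquad\nabla^\can(\cM)\subset\cM\otimes\Omega .
\end{equation}
For a subspace $G\subset E$, put $\cM_G=\cM\cap F^*G$ and $\delta(G)=\deg\cM_G$.

\begin{prop}\label{key}
Let $c\geq0$ be such that $\delta(G)\leq c$ for every $\theta$-invariant $G\subset E$. Then there is a torsion-free coherent sheaf $\cV$ such that
\begin{enumerate}
\item $[\cV]=r[\cM]$ in the Grothendieck group of $X$,
\item $Q(\cM)$ is a quotient of $\cV^\star$,
\item $\mu_{\max}(\cV)\leq c+(r-1)H^n$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{A chain of maximal degree}
Consider the chains of subspaces
\[
E=G^0\supset G^1\supset\dots\supset G^r=0,\qquad\theta(G^i)\subset G^{i-1}\otimes\Omega,
\]
with repetitions allowed. One example is given by $G^1=0$. The degrees of the subsheaves of $\cM$ are integers bounded above, so we may fix a chain for which $\sum_{i=1}^{r-1}\delta(G^i)$ is maximal.

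\begin{lem}\label{chain}
Let $G^i\supset B^i\supset G^{i+1}$, for $0\leq i<r$, be subspaces with $\theta(B^i)\subset B^{i-1}\otimes\Omega$ for $i\geq1$. Then $\sum_{i=0}^{r-1}\big(\delta(B^i)-\delta(G^{i+1})\big)\leq c$.
\end{lem}

\begin{proof}
The sequence $E\supset B^0\supset\dots\supset B^{r-1}\supset0$ has $r+2$ terms, so some $B^j$ equals one of its neighbours. This $B^j$ is $\theta$-invariant, hence $\delta(B^j)\leq c$. Deleting it leaves a chain of the kind considered above, hence $\sum_{i\neq j}\delta(B^i)\leq\sum_{i=1}^{r-1}\delta(G^i)$. Add the two inequalities.
\end{proof}

\subsection{Construction of \texorpdfstring{$\cV$}{V}}
Put $\cM^i=\cM_{G^i}$, with $\cM^i=\cM$ for $i\leq0$ and $\cM^i=0$ for $i\geq r$. These subsheaves are saturated and preserved by $\nabla^\can$, and $\Theta(\cM^i)\subset\cM^{i-1}\otimes F^*\Omega$. For $1\leq\ell\leq r$ define the graded torsion-free sheaf
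\begin{equation}\label{N}
\cN_\ell=\bigoplus_{i\in\bZ}\cM^i/\cM^{i+\ell}.
\end{equation}
Thus $\cN_1$ is the associated graded of $\cM$, while the summand of degree $0$ in $\cN_r$ is $\cM$ itself.

Contracting $\Theta$ with a local section $\xi$ of $F^*\cT$ gives an operator $\Theta_\xi$ on $\cM$. It induces an operator of degree $-1$ on $\cN_\ell$, which we also call $\Theta_\xi$. The operators on $\cN_\ell$ commute because $\theta\wedge\theta=0$. Any product of $2r$ of them is zero, since only the degrees $-r<i<r$ occur. As $p>2r$, the automorphism $\exp(\Theta_\xi)$ of $\cN_\ell$ is defined, and $\exp(\Theta_{\xi+\xi'})=\exp(\Theta_\xi)\exp(\Theta_{\xi'})$. For $\ell\geq2$, the inclusions $\cM^{i+1}\subset\cM^i$ give exact sequences
\begin{equation}\label{extension}
0\to\cN_{\ell-1}\to\cN_\ell\to\cN_1\to0
\end{equation}
that commute with all the $\Theta_\xi$.

We now recall the cocycle of Deligne and Illusie (\cite[\S2 and \S4.2]{DI87}, \cite[\S\S9--10]{EV92}). Cover $X$ by affine open sets $U_\lambda$ with lifts $\tilde F_\lambda$ of Frobenius modulo $p^2$ that are compatible with $D$. The maps $\zeta_\lambda=d\tilde F_\lambda/p:F^*\Omega\to\Omega$ and the differences $h_{\lambda\nu}=(\tilde F^*_\lambda-\tilde F^*_\nu)/p\in\Gamma(U_\lambda\cap U_\nu,F^*\cT)$ satisfy
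\begin{equation}\label{DI}
h_{\lambda\nu}+h_{\nu\kappa}=h_{\lambda\kappa},\qquad
(\zeta_\lambda-\zeta_\nu)(F^*\omega)=d\langle h_{\lambda\nu},F^*\omega\rangle\quad(\omega\in\Omega).
\end{equation}
We include in the cover an open set $U_0\subset X\setminus D$ with invertible \'etale coordinates $t_1,\dots,t_n$ and the lift $t_j\mapsto t_j^p$. On it, $\zeta_0(F^*d\log t_j)=d\log t_j$.

As in \cite{LSZ15}, let $\cV_\ell$ be the sheaf obtained by gluing the $\cN_\ell|_{U_\lambda}$, with transition map $\exp(\Theta_{h_{\lambda\nu}})$ from the chart $\lambda$ to the chart $\nu$. We set $\cV=\cV_r$.

\subsection{Proof of (1) and (2)}
The transition maps preserve the sum of the summands of degree $\leq i$, and they act trivially on the successive quotients. So $\cV_1$ has an increasing filtration with quotients $\cM^i/\cM^{i+1}$, and $[\cV_1]=[\cM]$. The sequences \eqref{extension} glue, so $\cV$ is an iterated extension of $r$ copies of $\cV_1$. This proves (1).

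Restriction to the summand of degree $0$ gives a surjection $\rho:\cN_r^\star\to\cM^\star\to Q(\cM)$. Let $\varphi$ be a local linear form on $\cN_r$, and let $\psi$ be its composite with the projection of $\cM$ onto the summand $\cM/\cM^{r-1}$ of degree $-1$. The restriction of $\varphi\circ\Theta_\xi$ to the summand of degree $0$ is $\psi\circ\Theta_\xi$, which is zero in $Q(\cM)$. As this holds for every $\varphi$, we get $\rho(\varphi\circ\exp\Theta_\xi)=\rho(\varphi)$. Hence the copies of $\rho$ on the $U_\lambda$ glue to a surjection $\cV^\star\to Q(\cM)$. This proves (2).

\subsection{Proof of (3)}
Since $\cV$ is an iterated extension of copies of $\cV_1$, it is enough to bound $\mu_{\max}(\cV_1)$. On $\cN_1|_{U_\lambda}$ consider the logarithmic connection
\[
\nabla_\lambda=\nabla^\can+(1\otimes\zeta_\lambda)\circ\Theta .
\]
Write $\Theta=\sum_j\Theta_j\otimes F^*\omega_j$ for a local basis $(\omega_j)$ of $\Omega$. The $\Theta_j$ are generically Frobenius pull-backs, so they commute with $\nabla^\can$. For $u=\exp(\Theta_{h_{\lambda\nu}})$ it follows that
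\[
u^{-1}\circ\nabla_\nu\circ u=\nabla_\nu+\sum_j\Theta_j\otimes d\langle h_{\lambda\nu},F^*\omega_j\rangle=\nabla_\lambda,
\]
by \eqref{DI}. We obtain a connection $\nabla:\cV_1\to\cV_1\otimes\Omega$.

\begin{lem}\label{invariant}
Every $\nabla$-invariant coherent subsheaf $\cW\subset\cV_1$ has degree at most $c$.
\end{lem}

\begin{proof}
Use the chart $U_0$ to identify the generic fibre of $\cV_1$ with $F^*\Gr E$, where $\Gr E=\bigoplus G^i/G^{i+1}$, and take $\omega_j=d\log t_j$. The vector field $t_j\,\partial/\partial t_j$ acts through $\nabla$ as $\partial_j+\Theta_j$, where $\partial_j$ is its action through $\nabla^\can$. The two terms commute, $\partial_j^p=\partial_j$ and $\Theta_j^p=0$. Therefore
\[
(\partial_j+\Theta_j)^p=\partial_j ,
\]
and the generic fibre of $\cW$ is stable under the $\partial_j$ and the $\Theta_j$ separately. By Cartier descent \cite[Theorem 5.1]{Kat70} it equals $F^*B$ for a subspace $B\subset\Gr E$, and $B$ is invariant under the Higgs field of degree $-1$ induced by $\theta$.

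Let $B^i/G^{i+1}$ be the space of degree $i$ components of those elements of $B$ that have no component of degree $>i$. The invariance of $B$ gives $\theta(B^i)\subset B^{i-1}\otimes\Omega$. The increasing filtration of $\cV_1$ induces one on $\cW$, whose $i$-th quotient is a subsheaf of full rank in $\cM_{B^i}/\cM^{i+1}$. Hence $\deg\cW\leq\sum_i\big(\delta(B^i)-\delta(G^{i+1})\big)$, which is at most $c$ by Lemma~\ref{chain}.
\end{proof}

We finish with the usual argument on slope gaps. Let $\cW_1\subset\cW_2\subset\cdots$ be the Harder--Narasimhan filtration of $\cV_1$, with successive slopes $\mu_1>\mu_2>\cdots$. Let $\cW_s$ be its first nonzero $\nabla$-invariant step, so that $s\leq r$. For $i<s$, the connection induces a nonzero linear map $\cW_i\otimes\cT\to\cV_1/\cW_i$. Since $\cT\otimes\cL$ is globally generated, there is a nonzero map $\cW_i\otimes\cL^{-1}\to\cV_1/\cW_i$, and so $\mu_i-H^n\leq\mu_{i+1}$. By Lemma~\ref{invariant}, $\mu_s\leq\mu(\cW_s)\leq c$. Thus $\mu_1\leq c+(r-1)H^n$, and Proposition~\ref{key} is proved.\qed

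\section{Proof of Theorem \ref{cokernel}}

We return to the complex setting. Throughout this section, bounds are independent of $p$.

\subsection{Spreading out}
Choose a finitely generated subring $R\subset\bC$ over which $X$, the $D_i$, $\cL$, $\cE^\diamond$, $\theta$ and a finite atlas of adapted frames are defined. We shrink $S=\mathrm{Spec}\,R$ so that:
\begin{itemize}
\item $S$ is smooth over $\bZ$;
\item the model $X_S$ and the $D_i$ are smooth and projective over $S$ with geometrically connected fibres, and $D$ has relative normal crossings;
\item \eqref{divisible} and the assumptions on $\cL$ made in section~\ref{review} hold over $S$.
\end{itemize}

We may also assume that \eqref{ss} holds on every geometric fibre. This is the usual openness of semistability, and we recall why real weights do not affect it. If $\deg_aG>0$, then $\deg\cG\geq-r\deg D$. By Grothendieck's lemma \cite[Lemme 2.5]{Gro61}, the corresponding torsion-free quotients $\cE^\diamond/\cG$ are geometric points of a Quot scheme of finite type over $S$. On that scheme torsion-freeness is an open condition and $\theta$-invariance is a closed one. The function $\deg_a$ is constructible, being determined by $\deg\cG$ and the generic ranks of the maps from $\cG|_{D_i}$ to the quotients of $\cE^\diamond|_{D_i}$ by its flag. So \eqref{ss} fails on a constructible subset of $S$. This subset misses the generic point, because \eqref{ss} holds over $\bC$, and we remove its closure.

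For every large prime $p$, choose a point $s\in S(\overline{\bF}_p)$. Since $S$ is smooth, the fibre $(X_s,D_s)$ lifts to $W_2(\overline{\bF}_p)$.

\subsection{Rounding the weights}\label{rounding}
Consider the polynomial $f(x)=\ch_2(x)H^{n-2}$, which vanishes at $a$. Define $b$ by rounding each entry of $a$ to a multiple of $1/p$: upwards if the corresponding partial derivative of $f$ at $a$ is positive, and downwards otherwise. For large $p$ the new weights lie in $[0,1)$ and are in the same strict order as the old ones. If $a=0$, then $b=0$.

The entries of $b-a$ are smaller than $1/p$ in absolute value, and $df_a(b-a)\geq0$. By Taylor's formula,
\begin{equation}\label{estimate}
p\,\ch_1(b)\ \text{ is bounded,}\qquad p^2\,\ch_2(b)H^{n-2}\ \text{ is bounded below.}
\end{equation}

\subsection{A cover}
There is a finite flat surjection $g:Y\to X_S$ with $g^*D_i=pD_i'$, constructed as in \cite{BG71}. Indeed, a globally generated line bundle is the pull-back of $\cO(1)$ under a map to some $\bP^N_S$. It therefore acquires a $p$-th root after base change by the finite flat map $[x_0:\dots:x_N]\mapsto[x_0^p:\dots:x_N^p]$. Doing this for $\cL$ and the $\cL(D_i)$ gives $p$-th roots of the $\cO(D_i)$. We then take the cyclic covers that extract $p$-th roots of their canonical sections.

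The Frobenius $F$ of $X_s$ is also flat, and $F^*D_i=pD_i$. So section~\ref{roots} provides two bundles,
\[
\widetilde{\cE}=g^\sharp\cE\ \text{ on }Y,\qquad\cM=F^\sharp\cE_s\ \text{ on }X_s .
\]
On the fibre $Y_s$ we have $g\circ F=F\circ g$ and $F^*D_i'=g^*D_i$. Comparing the frames \eqref{sharp} gives
\begin{equation}\label{frobenius}
F^*\widetilde{\cE}_s=g^*\cM,
\end{equation}
compatibly with the pull-backs of $\theta$.

Let $j\in\{1,2\}$ and let $\gamma$ be a monomial of degree $n-j$ in $H$ and $K$. Frobenius multiplies $\ch_j$ by $p^j$, and intersection numbers are constant in the flat projective family $Y\to S$. So \eqref{frobenius} and \eqref{chern} give, after division by $\deg g$,
\begin{equation}\label{numbers}
\ch_j(\cM)\cdot\gamma=p^j\,\ch_j(b)\cdot\gamma .
\end{equation}

\subsection{Global generation modulo \texorpdfstring{$p$}{p}}

\begin{lem}\label{generation}
There is an $m_0\geq0$, independent of $p$, such that $Q(\cM)\otimes\cL^{m_0}$ is globally generated.
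\end{lem}

\begin{proof}
We apply Proposition~\ref{key} to the generic fibre $E$ of $\cE^\diamond_s$. The first inclusion in \eqref{lattice} was checked in section~\ref{roots}. The second holds because in the frame \eqref{sharp} the connection $\nabla^\can$ is diagonal, with entries $-\sum_i(pb_{ji})\,d\log z_i$.

Let $G\subset E$ be a subspace and $\cG=\cE_s^\diamond\cap G$. Since $F$ is flat, the inclusion $F^*\cG\subset\cM_G$ is an equality outside $D$. At the generic point of $D_i$, choose a basis of $\cE_s^\diamond$ that is adapted to the flag and contains a basis of $\cG$. Then \eqref{sharp} shows that $\cM_G/F^*\cG$ has length $p\,w_i^b(G)$ there. Hence
\[
\delta(G)=p\deg_bG\leq p\deg_aG+r\deg D .
\]
By \eqref{ss} we may take $c=r\deg D$. Let $\cV$ be the sheaf given by Proposition~\ref{key}.

The sheaf $\cV^\star$ is reflexive of rank $r^2$, and
\[
c_1(\cV^\star)=-r\,c_1(\cM),\qquad
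\ch_2(\cV^\star)H^{n-2}=\ch_2(\cV^{\star\star})H^{n-2}\geq r\,\ch_2(\cM)H^{n-2}.
\]
Here we used that reflexive sheaves are locally free in codimension $2$, and that $\cV^{\star\star}/\cV$ is supported in codimension at least $2$, so that its $\ch_2$ is effective. Moreover $\mu_{\max}(\cV^\star)=-\mu_{\min}(\cV)$. By \eqref{estimate} and \eqref{numbers} the degree of $\cV$ is bounded, so the upper bound on $\mu_{\max}(\cV)$ gives one on $\mu_{\max}(\cV^\star)$. The same two formulas give the remaining hypotheses of Theorem~\ref{langer} for the sheaves $\cV^\star$, as $p$ varies. Thus $\cV^\star\otimes\cL^{m_0}$ is globally generated for a fixed $m_0$, and so is its quotient $Q(\cM)\otimes\cL^{m_0}$.
\end{proof}

\subsection{Return to characteristic zero}
Set $m=m_0+1$, $\widetilde{\cQ}=Q(\widetilde{\cE})$ and $P=\mathrm{Proj}_Y(\Sym\,\widetilde{\cQ})$. Let $\pi:P\to X_S$ be the projection, and consider the line bundle
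\[
\cB=\cO_P(p)\otimes\pi^*\cL^{m}.
\]
By \eqref{frobenius}, $F^*\widetilde{\cQ}_s=g^*Q(\cM)$. Pulling back the tautological quotient by the Frobenius of $P_s$ thus gives a surjection $\pi^*Q(\cM)\to\cO_{P_s}(p)$. By Lemma~\ref{generation}, $\cO_{P_s}(p)\otimes\pi^*\cL^{m_0}$ is globally generated. It is also $\pi$-ample, since $g$ is finite. So $\cB_s$ is globally generated and has positive degree on every curve, which means that it is ample. Ampleness is an open condition in proper families \cite[Th\'eor\`eme 4.7.1]{EGA3}, hence $\cB$ is ample on $P_\bC$.

From now on we work over $\bC$ and take $q\gg0$. By Serre's theorems, $\pi_*\cO_P(pq)=g_*\Sym^{pq}\widetilde{\cQ}$, the higher direct images of $\cO_P(pq)$ vanish, and
\[
\mathrm H^i(X,\pi_*(\cB^q)\otimes\cL^{-i})=\mathrm H^i(P,\cB^q\otimes\pi^*\cL^{-i})=0\qquad(1\leq i\leq n).
\]
So $\pi_*(\cB^q)=g_*\Sym^{pq}\widetilde{\cQ}\otimes\cL^{mq}$ is $0$-regular in the sense of Castelnuovo--Mumford, and therefore globally generated. Finally, \eqref{compare} and the trace of $g$ give maps
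\[
g_*\Sym^{pq}\widetilde{\cQ}\longrightarrow\Sym^{pq}\cQ\otimes g_*\cO_Y\longrightarrow\Sym^{pq}\cQ .
\]
The second is surjective because the characteristic is zero. The first is an isomorphism over $X\setminus D$, and over $X$ if $a=0$. This proves Theorem~\ref{cokernel}.\qed

\section{Proofs of Theorem \ref{main} and Theorem \ref{nef}}

Let $U\subset X$ be the dense open set on which $\cA$ is locally a direct summand of $\cE^\diamond$. Unless the parabolic structure is trivial, remove $D$ from $U$. Since $\theta(\cA)=0$, the restriction map $(\cE^\diamond)^\star\to\cA^\star$ factors through $\cQ$. We obtain maps $\Sym^k\cQ\to\widehat{\Sym}{}^k\cA^\star$, which are surjective over $U$.

Fix an ample line bundle $\cH$ and an integer $\alpha>0$, and let $m$ be as in Theorem~\ref{cokernel}. Choose a prime $p$ so large that this theorem applies and that $\cH^p\otimes\cL^{-m\alpha}$ is globally generated. For $q\gg0$, the sheaf
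\[
\widehat{\Sym}{}^{\alpha pq}\cA^\star\otimes\cH^{pq}
=\big(\widehat{\Sym}{}^{p\cdot\alpha q}\cA^\star\otimes\cL^{m\cdot\alpha q}\big)\otimes\big(\cH^p\otimes\cL^{-m\alpha}\big)^{q}
\]
is then generated by its global sections over $U$. Taking $\beta=pq$, we see that $\cA^\star$ is weakly positive at every point of $U$. This is Theorem~\ref{main}. Under the hypotheses of Theorem~\ref{nef} we have $U=X$, so the vector bundle $\cA^\star$ is nef.\qed

\end{document}
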